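\documentclass[11pt,leqno,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Regularity after blow-up for the heat equation\\ with a supercritical source term in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimal continuation beyond blow-up for $\partial_tu=\Delta u+f(u)$ in a uniformly convex domain of $\R^3$, without any symmetry assumption. For a class of convex supercritical nonlinearities of at most exponential growth, with no scale invariance, we prove that the continuation is classical on an open set of times of full measure. For the ignition model $f(u)=\lambda e^u$, the remaining times form a set of Hausdorff dimension zero.
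\end{abstract}

\section{Introduction}
We consider the behavior after blow-up of solutions of
\begin{equation}\label{P}
\left\{\begin{array}{ll}
\partial_tu=\Delta u+f(u),&x\in\Omega,\ t>0,\\
u=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x)\ge0,&x\in\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^3$ is a smooth bounded convex domain whose boundary has positive principal curvatures, $u_0\in L^\infty(\Omega)$, and $f\in C^2([0,\infty))$ satisfies
\begin{equation}\label{f1}
f(s)>0,\qquad f'(s)>0,\qquad f''(s)\ge0\qquad\text{for all }s\ge0.
\end{equation}
The main example is the solid fuel ignition model $f(u)=\lambda e^u$, $\lambda>0$ (see \cite{BE}).

Let $T$ be the maximal existence time of the classical solution, and let $e^{t\Delta}$ be the Dirichlet heat semigroup. Iteration of
\begin{equation}\label{IE}
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}f(u(s))\,ds,
\end{equation}
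starting from zero, gives an increasing sequence. Its pointwise limit $u:\Omega\times(0,\infty)\to[0,\infty]$ is the \emph{minimal solution}. It lies below every nonnegative supersolution of \eqref{IE}, and it is the classical solution for $t<T$. Put
$$T_c:=\sup\{t>0:\ u<\infty\text{ a.e. in }\Omega\times(0,t)\}.$$
Then $T\le T_c$, and $u\equiv\infty$ for $t>T_c$. We call $t\in(0,T_c)$ a \emph{singular time} if $u$ is unbounded in $\Omega\times(t-\delta,t+\delta)$ for every $\delta>0$, and we denote the set of singular times by $\Sigma$. It is closed in $(0,T_c)$, and $u$ is a classical solution at all other times.

For subcritical powers one has $T=T_c$ (see \cite{BC}). In the supercritical case $T<T_c$ can occur; see \cite{GV} for powers and \cite{LT}, \cite{FP} for $\lambda e^u$. The question is then whether the solution becomes classical again, and how large $\Sigma$ can be. The following is known for the corresponding problems in dimension $N\ge3$.
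\begin{itemize}
\item For classes of \emph{radial} solutions with $f(u)=\lambda e^u$, $3\le N\le9$, or with supercritical powers, Fila, Matano and Pol\'a\v{c}ik \cite{FMP} proved that the minimal solution is classical immediately after $T$ and has finitely many singular times. See also \cite{MM} and \cite{Pu}. This theory rests on intersection numbers, which are not available without symmetry.
\item For $f(u)=u^p$, $p>(N+2)/(N-2)$, in convex domains, Chou, Du and Zheng \cite{CDZ} proved that threshold solutions are classical for large times, and that their singular set has finite parabolic Hausdorff measure of dimension $N-4/(p-1)$. See also \cite{Z}. This exponent is larger than $2$, so the estimate allows a singularity at every time of an interval.
\end{itemize}
Without symmetry, we know of no result showing that the solution is classical at any time in $(T,T_c)$, either for the ignition model or for a general $f$.

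In this paper we answer the question in three dimensions, up to a small set of times. We assume that there exist $p>5$ and $s_0>0$ such that
\begin{equation}\label{f2}
f^{1/p}\text{ is convex in }[s_0,\infty),\qquad \sup_{s\ge0}\frac{f'(s)}{f(s)}<\infty .
\end{equation}
The first condition makes $f$ Sobolev supercritical, and the second limits it to exponential growth.

\begin{Theorem}[General nonlinearity]\label{T1}
Let $f$ satisfy \eqref{f1} and \eqref{f2}, and let $0\le u_0\in L^\infty(\Omega)$. Then $\Sigma$ has Lebesgue measure zero. Thus the minimal solution of \eqref{P} is classical on an open subset of $(0,T_c)$ of full measure.
\end{Theorem}

\begin{Theorem}[Exponential nonlinearity]\label{T2}
Let $f(u)=\lambda e^u$ with $\lambda>0$, and let $0\le u_0\in L^\infty(\Omega)$. Then $\Sigma$ has Hausdorff dimension zero.
\end{Theorem}

\begin{Remark}\rm
No blow-up rate is assumed. Condition \eqref{f2} does not require $f$ to be asymptotic to a scale invariant nonlinearity; see Section~\ref{S5}.
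\end{Remark}

\begin{Remark}\rm
The set $\Sigma$ can be nonempty by \cite{FP}, so Theorem~\ref{T2} is optimal on the scale of Hausdorff dimension. It falls short of the radial result in one respect: we do not prove that $\Sigma$ is finite, or that $T$ is isolated in $\Sigma$.
\end{Remark}

The idea of the proofs is as follows. The minimal solution is the increasing limit of classical solutions $u_k$. We show that a large set of singular times amplifies the difference $u-u_k$: a lower bound $m$ on one time interval produces a lower bound of order $m^\theta$, with $\theta<1$, on a later one. After infinitely many such steps the bound no longer depends on $k$, just as positive solutions of $m'=m^\theta$ do not tend to zero with their initial values. This contradicts $u_k\to u$.

The amplification comes from the convexity of $f$, once $f(u)$ is known to carry enough mass near a singularity. For general $f$ we obtain this mass from an elliptic estimate which uses no monotonicity formula. For $\lambda e^u$ we use similarity variables, and show that two nearby singular points force an arbitrarily large amplification.

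Section~\ref{S2} contains the approximation and the amplification criterion. Theorems~\ref{T1} and \ref{T2} are proved in Sections~\ref{S3} and \ref{S4}. Section~\ref{S5} gives examples, and the elliptic estimate is proved in Appendix~\ref{SA}.

\section{Preliminaries}\label{S2}
We assume \eqref{f1}, \eqref{f2} and $T<T_c$, since otherwise $\Sigma=\emptyset$. Put $t_1:=T/2$ and fix $T<t_2<t_3<T_c$. It suffices to study $\Sigma\cap[T,t_2]$. The constants $c,C>0$ may depend on these data, but never on the index $k$ below. For $X=(a,b)$ we write $Q_r(X):=\overline{B_r(a)}\times[b-r^2,b]$.

By \eqref{f1} and \eqref{f2}, for all $s,a\ge0$,
\begin{equation}\label{f3}
f(s)\ge c(1+s)^p,\qquad f'(s)\ge cf(s)^{4/5},\qquad f(s+a)\le e^{C_1a}f(s).
\end{equation}
Put $\cF(s):=\int_0^sf$. Bounding $f^{1/p}$ by its chord, we get
\begin{equation}\label{f4}
\cF(s)-\cF(\ell)\le\frac{(s-\ell)f(s)}{(p+1)\bigl(1-(f(\ell)/f(s))^{1/p}\bigr)}\qquad\text{for }s>\ell\ge s_0 .
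\end{equation}
In particular $\cF(s)\le\frac14sf(s)+C$.

We first approximate $u$ by classical solutions. The device is the concave truncation of \cite{BCMR}, written as a change of unknown through $F(s):=\int_s^\infty d\tau/f(\tau)$ as in \cite[Remark~3.1]{FI}. Put
$$\alpha_k:=\frac k{k+1},\qquad\Phi_k(s):=F^{-1}\bigl(\alpha_kF(s)+(1-\alpha_k)F(0)\bigr),\qquad k\ge1 .$$

\begin{Lemma}\label{L21}
Let $u_k$ solve \eqref{P} with $f$ and $u_0$ replaced by $\alpha_kf$ and $\Phi_k(u_0)$. Then $u_k$ is bounded and classical in $\Omega\times(0,T_c)$, and $u_k$ increases to $u$ at every point of this set.
\end{Lemma}

\noindent{\bf Proof.}
The function $\Phi=\Phi_k$ is bounded, $\Phi(0)=0$ and $\Phi(s)\le s$. Moreover
$$\Phi'(s)=\frac{\alpha_kf(\Phi(s))}{f(s)},\qquad\Phi''(s)=\frac{\Phi'(s)}{f(s)}\bigl(\alpha_kf'(\Phi(s))-f'(s)\bigr)\le0 .$$
Let $y_n$ solve the linear heat equation with data $u_0$ and source $g_n:=\min\{f(u),n\}$. Then $y_n\uparrow u$, and $(\partial_t-\Delta)\Phi(y_n)\ge\Phi'(y_n)g_n\ge\Phi'(u)g_n$ by concavity. Letting $n\to\infty$ in Duhamel's formula, we obtain
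$$\Phi(u(t))\ge e^{t\Delta}\Phi(u_0)+\int_0^te^{(t-s)\Delta}\alpha_kf(\Phi(u(s)))\,ds,\qquad 0<t<T_c .$$
Hence $u_k\le\Phi_k(u)\le u$, and $u_k$ is bounded. The sequence $u_k$ increases by comparison. Its limit solves \eqref{IE}, so it equals $u$ by minimality. \qed

\begin{Lemma}\label{L22}
{\rm(i)} We have $\int_{t_1}^{t_3}\|\partial_tu_k\|_2^2\,dt\le C$, and for $t\in[t_1,t_3]$,
$$\int_\Omega\bigl(|\nabla u_k|^2+(1+u_k)f(u_k)\bigr)\,dx\le C(1+\|\partial_tu_k(t)\|_2).$$
{\rm(ii)} There is a compact set $K\subset\Omega$ such that $u_k\le C$ in $(\Omega\setminus K)\times(0,t_3]$.
\end{Lemma}

\noindent{\bf Proof.}
Since $u_k\le u$ and $t_1<T$, the functions $u_k(t_1)$ are bounded in $C^2(\overline\Omega)$. Put $J(t):=\int_\Omega(\frac12|\nabla u_k|^2-\alpha_k\cF(u_k))$ and $y(t):=\|u_k(t)\|_2^2$. Then $J'=-\|\partial_tu_k\|_2^2$ and $J(t_1)\le C$, and
$$\frac{y'}2=\int_\Omega u_k\partial_tu_k\ge-2J+\frac14\int_\Omega u_kf(u_k)-C\ge-2J+cy^3-C .$$
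If $y$ or $-J$ were very large at some time in $[t_1,t_3]$, then $y$ would blow up before $T_c$. So $y$ and $|J|$ are bounded on $[t_1,t_3]$, and (i) follows.

Assertion (ii) is the usual moving plane estimate (see \cite{NST}, \cite{FM}); we recall why it is uniform in $k$. Since $\alpha_kf\ge f(0)/2$, the outer normal derivative of $u_k(t_1)$ is at most $-c$. So there is $\delta>0$ with the following property. Any cap of height at most $\delta$ cut from $\Omega$ by a plane has its mirror image in $\Omega$, and $u_k(t_1)$ is larger at the image of each point of the cap than at the point itself. The maximum principle preserves this order for $t\ge t_1$. Hence every $x$ near $\partial\Omega$ is the vertex of a cone of fixed size on which $u_k(\cdot,t)\ge u_k(x,t)$. This gives $u_k(x,t)\le C\|u_k(t)\|_2\le C$. \qed

\medskip
Fix a compact set $K'\subset\Omega$ containing $K$ in its interior, and put $r_K:=\min\{1,\operatorname{dist}(K,\partial K')\}$. Define
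$$z_k:=u-u_k\ge0,\qquad h_k:=f(u)-\alpha_kf(u_k)\ge(1-\alpha_k)f(0).$$
By Lemma~\ref{L22} and monotone convergence, $h_k\to0$ in $L^1(\Omega\times(t_1,t_2))$. If $\Gamma$ is the Dirichlet heat kernel, then
\begin{equation}\label{Duh}
z_k(x,t)\ge\int_0^t\!\!\int_\Omega\Gamma(x,x',t-t')h_k(x',t')\,dx'dt'.
\end{equation}

The next lemma shows that a lower bound for $z_k$ improves where $u$ is large. It is a local form of the observation, used in \cite{FM}, that $f(u)$ is a subsolution of the linearized equation.

\begin{Lemma}\label{L23}
Assume that $f'\ge cf^\kappa$ with $0<\kappa\le1$, and let $1/p<\gamma<1$ and $\kappa+\gamma>1$. If $r\le1$ and $z_k\ge m>0$ in $Q_r(X)\subset\Omega\times(0,T_c)$, then
$$h_k\ge cf(u)\min\bigl\{1,\ m\,r^{2\gamma/\kappa}f(u)^{\kappa+\gamma-1}\bigr\}\quad\text{at the point }X,$$
with $c$ independent of $k$, $m$, $r$ and $X$.
\end{Lemma}

\noindent{\bf Proof.}
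Put $v:=u_k$ and $\phi:=u_j-u_k$. By compactness, $\phi\ge m/2$ in $Q_r(X)$ for large $j$. By convexity, $(\partial_t-\Delta)\phi\ge\alpha_kf'(v)\phi$. Take a smooth $0\le\eta\le1$ which vanishes on the parabolic boundary of $Q_r(X)$, with $\eta(X)=1$ and $|\partial_t\eta|+|\Delta\eta|+|\nabla\eta|^2\le Cr^{-2}$. With $\beta:=2\gamma/\kappa$, consider a maximum point of
$$\psi:=\beta\log\eta+\gamma\log f(v)-\log\phi .$$
Suppose that $v\ge s_0$ at this point. There $(\log f)''\ge-\frac1p(f'/f)^2$ by \eqref{f2}, and $\nabla\psi=0$. Hence
\begin{align*}
0\le(\partial_t-\Delta)\psi&\le\frac C{r^2\eta^2}-(1-\gamma)\alpha_kf'(v)+\frac\gamma p|\nabla\log f(v)|^2-|\gamma\nabla\log f(v)+\beta\nabla\log\eta|^2\\
&\le\frac C{r^2\eta^2}-\frac{1-\gamma}2f'(v),
\end{align*}
because $\gamma^2>\gamma/p$. Thus $f(v)\le C(r\eta)^{-2/\kappa}$ at the maximum point. This also holds if $v<s_0$ there. It follows that $e^\psi\le Cr^{-\beta}/m$ in $Q_r(X)$, and so
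$$z_k(X)\ge\phi(X)\ge cm\,r^\beta f(u_k(X))^\gamma .$$
If $f(u_k)\le f(u)/2$ at $X$, then $h_k\ge f(u)/2$. Otherwise $h_k\ge f'(u_k)z_k\ge cm\,r^\beta f(u)^{\kappa+\gamma}$. \qed

\medskip
Both theorems will be deduced from the following criterion.

\begin{Proposition}\label{P21}
Let $\sigma$ be a Borel measure on $[t_1,t_2]$ such that $\sigma(J)\le|J|^\nu$ for all intervals $J$ and some $\nu>0$. Assume that there are $\theta\in(0,1)$ and $q,c>0$ such that, for all $k$, all $m\in(0,1]$ and all closed intervals $J\subset[t_1,t_2]$,
\begin{equation}\label{amp}
z_k\ge m\ \text{ in }K'\times J\quad\Longrightarrow\quad\int_J\int_{K'}h_k\,dxdt\ge c\,\sigma(J)^qm^\theta .
\end{equation}
Then $\sigma=0$.
\end{Proposition}

\noindent{\bf Proof.}
Suppose that $\sigma\ne0$. Since $\sigma$ has no atoms, there are $\tau_1>\tau_2>\cdots$ in $[t_1,t_2]$ such that $J_n:=[\tau_{n+1},\tau_n]$ satisfies $\sigma(J_n)=c_1n^{-2}$ for some $c_1>0$. Then $|J_n|\ge cn^{-2/\nu}$. Fix $k$ and put
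$$m_n:=\min\Bigl\{1,\ \inf_{K'\times J_{2n}}z_k\Bigr\}.$$
We have $\inf_nm_n>0$ by \eqref{Duh} and $h_k\ge(1-\alpha_k)f(0)$. Recall that $\Gamma(x,x',t)\ge e^{-C/t}$ for $x,x'\in K'$ and $0<t\le t_2$. The intervals $J_{2n+2}$ and $J_{2n}$ are separated by $J_{2n+1}$, so \eqref{Duh} and \eqref{amp} give
$$m_n\ge\exp(-Cn^{2/\nu})\,m_{n+1}^\theta .$$
Iterating, and using $\theta^n\log m_{n+1}\to0$, we obtain
$$\log\frac1{m_1}\le C\sum_{n=1}^\infty\theta^{n-1}n^{2/\nu}<\infty .$$
This bound is independent of $k$. By \eqref{amp} with $J=J_2$, it contradicts $h_k\to0$ in $L^1$. \qed

\section{Singular times for general nonlinearities}\label{S3}
In this section we prove Theorem~\ref{T1}. We use the following elliptic estimate, which is proved in Appendix~\ref{SA}.

\begin{Proposition}\label{P31}
For every $M\ge1$ there are $B_0,C_*\ge1$ with the following property. Let $\alpha\in[1/2,1]$, and let $0\le v\in C^2(\overline\Omega)$ satisfy
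$$-\Delta v=\alpha f(v)-g\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,$$
$$v\le M\ \text{ in }\Omega\setminus K,\qquad\|g\|_2+\int_\Omega(1+v)f(v)\,dx\le M .$$
If $B\ge B_0$ and $\max f(v)>C_*B$, then
$$\int_{\{f(v)>B\}}f(v)\,dx>B^{-7/10}.$$
\end{Proposition}

\noindent{\bf Proof of Theorem~\ref{T1}.}
For $M\ge1$ let
$$E_M:=\Bigl\{t\in[t_1,t_2]:\ \sup_\Omega u(\cdot,t)=\infty,\ \ \liminf_{k\to\infty}\|\partial_tu_k(t)\|_2<M\Bigr\},$$
and let $\sigma$ be the Lebesgue measure restricted to $E_M$. If $t\in E_M$, then $\max u_k(t)\to\infty$. By Lemma~\ref{L22}, Proposition~\ref{P31} applies along a subsequence to $v=u_k(t)$ and $g=\partial_tu_k(t)$. Since $u\ge u_k$, there is $B_0\ge1$, depending on $M$, such that
\begin{equation}\label{mass}
\int_{K\cap\{f(u(t))>B\}}f(u(t))\,dx\ge B^{-7/10}\qquad\text{for all }t\in E_M,\ B\ge B_0 .
\end{equation}

We verify \eqref{amp}. Let $\sigma(J)>0$ and $z_k\ge m$ in $K'\times J$. Put $r^2:=c_2\sigma(J)$, where the constant $c_2\le1/2$ is so small that $r\le r_K$. The times $t\in E_M\cap J$ with $t-r^2\in J$ form a set of measure at least $\sigma(J)/2$. For such $t$, Lemma~\ref{L23} with $\kappa=4/5$ and $\gamma=19/20$ gives
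$$h_k(\cdot,t)\ge cf(u)\min\{1,\ mr^3f(u)^{3/4}\}\quad\text{in }K .$$
Taking $B=B_0(mr^3)^{-4/3}$ in \eqref{mass}, we get $\int_Kh_k(x,t)\,dx\ge c(mr^3)^{14/15}$. Integration in $t$ gives \eqref{amp} with $\theta=14/15$. Hence $|E_M|=0$ by Proposition~\ref{P21}.

By Lemma~\ref{L22}~(i) and Fatou's lemma, $\liminf_k\|\partial_tu_k(t)\|_2<\infty$ for a.e.\ $t$. Therefore $u(\cdot,t)$ is bounded for a.e.\ $t\in[t_1,t_2]$. For such $t$, comparison with $y'=f(y)$ bounds all the $u_k$ on an interval $[t,t+\delta]$, so that $(t,t+\delta)\cap\Sigma=\emptyset$. Only countably many points of $\Sigma$ are isolated from the right. Thus $|\Sigma\cap[T,t_2]|=0$. \qed

\section{Singular times for the exponential nonlinearity}\label{S4}
In this section $f(u)=\lambda e^u$. Let $\cS$ be the set of points of $\Omega\times[T,t_2]$ near which $u$ is unbounded. By Lemma~\ref{L22}~(ii), $\cS$ is a compact subset of $K\times[T,t_2]$, and its projection on the time axis is $\Sigma\cap[T,t_2]$.

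Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $K'$. On $\R^3\times[t_1,t_3]$ define
$$U_k:=\chi u_k+\log(\alpha_k\lambda),\qquad U:=\chi u+\log\lambda .$$
Then $U_k\uparrow U$, and $e^U=f(u)$ in $K'$. By Lemma~\ref{L22}~(ii) and interior estimates,
$$\partial_tU_k=\Delta U_k+e^{U_k}+g_k,\qquad|g_k|\le C .$$
By Lemma~\ref{L22}~(i), the first derivatives of $U_k$ converge weakly in $L^2$. The convergence of $\nabla U_k$ is strong. Indeed, testing the equation for $u_k$ with $u-u_k\ge0$ gives
$$\iint|\nabla u_k|^2\le\iint\nabla u\cdot\nabla u_k+\iint(u-u_k)\partial_tu_k\to\iint|\nabla u|^2 .$$

We use the similarity variables of \cite{GK}, in the form given in \cite{BE} for this equation. Let $G_\tau$ be the heat kernel of $\R^3$ at time $\tau$, let $\rho:=G_1$, and let $\|\cdot\|$ be the norm of $L^2_\rho:=L^2(\rho\,dy)$. For $X=(a,b)$ put
$$w(y,s):=U(a+e^{-s/2}y,\,b-e^{-s})-s,\qquad s\ge s_b:=-\log(b-t_1),$$
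and define $w_k$ from $U_k$ in the same way. With $\cL:=\Delta-\frac12y\cdot\nabla$, both satisfy
\begin{equation}\label{weq}
\zeta:=\cL w+e^w-1=\partial_sw+O(e^{-s}),\qquad\partial_sw=(b-t)\partial_tU-\tfrac12(x-a)\cdot\nabla U-1 .
\end{equation}
Write
$$\overline w:=\int w\rho\,dy,\qquad E[w]:=\int\Bigl(\frac12|\nabla w|^2+w-e^w\Bigr)\rho\,dy .$$
We shall use the Gaussian inequalities $\|\varphi-\overline\varphi\|\le C\|\nabla\varphi\|$ and $\||y|\varphi\|\le C(\|\nabla\varphi\|+\|\varphi\|)$, together with three facts.

First, $\frac d{ds}E[w_k]\le-\frac12\|\partial_sw_k\|^2+Ce^{-2s}$ by \eqref{weq}, and $U_k(t_1)$ is bounded in $C^1$. Hence, uniformly for $b\in[3T/4,t_3]$,
\begin{equation}\label{mono}
E[w_k(s)]+\frac12\int_{s_b}^s\|\partial_sw_k\|^2\le C .
\end{equation}

Second, for $t_1\le t<t+\tau\le t_3$, the function $I(t'):=\int U_k(x,t+t')G_{\tau-t'}(x-a)\,dx$ satisfies $I'\ge e^I-C$ by Jensen's inequality, and it is bounded on $[0,\tau)$. Thus $I(0)\le-\log\tau+C\tau$. Letting $k\to\infty$, we get, for $X\in\cS$ and large $s$,
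\begin{equation}\label{Jensen}
\int w(y,s)G_\tau(y)\,dy\le-\log\tau+Ce^{-s},\qquad1\le\tau\le3/2 .
\end{equation}

Third, let $w$ be a smooth function on $\R^n$, let $\rho$ be the corresponding Gaussian, and put $\zeta:=\cL w+e^w-1$. The function $\psi:=n-|y|^2/2$ satisfies $\operatorname{div}(y\rho)=\psi\rho$ and $\cL\psi=-\psi$. Integration by parts gives
$$\int\zeta\,(y\cdot\nabla w)\rho=-\|\nabla w\|^2+\int\Bigl(\frac12|\nabla w|^2+w-e^w\Bigr)\psi\rho,\qquad\int\zeta\psi\rho=\int(e^w-w)\psi\rho .$$
Adding these, we obtain the Pohozaev identity
\begin{equation}\label{Poh}
\frac14\||y|\nabla w\|^2=\frac{n-2}2\|\nabla w\|^2-\int\zeta\,(y\cdot\nabla w+\psi)\rho\,dy .
\end{equation}
Cut-off functions justify it whenever $w$, $\zeta$, $(1+|y|)\nabla w\in L^2_\rho$ and $(1+|y|^2)e^w\rho\in L^1$.

Since $\nabla U_k\to\nabla U$ strongly and $\partial_tU_k\to\partial_tU$ weakly, identity \eqref{Poh} with $n=3$ and the bound $E[w(s)]\le C$ pass from $w_k$ to $w$ for a.e.\ $s$.

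\begin{Lemma}\label{L41}
For every $X\in\cS$ we have $\int_{s_b}^\infty\|\partial_sw\|^2\,ds<\infty$.
\end{Lemma}

\noindent{\bf Proof.}
Along a subsequence there are points $X_k\to X$ with $\ell_k:=e^{-U_k(X_k)/2}\to0$. By the doubling argument of \cite{PQS} we may assume that
$$U_k\le U_k(X_k)+2\quad\text{in }Q_{4\ell_k}(X_k).$$
Indeed, if this fails, we move to a point of the cylinder where it fails, and repeat. The process stops because $U_k$ is bounded, and the total displacement is $O(\ell_k)$.

Rescale this cylinder by $\ell_k$. Then $U_k(X_k)+2-U_k$ is a nonnegative solution of a heat equation with bounded source, and it equals $2$ at the vertex. Let $w_k$ be centered at $X_k=(a_k,b_k)$ and put $s_k:=-2\log\ell_k$. The Harnack inequality gives $w_k\ge-C$ in $B_1\times[s_k-1,s_k]$.

For $s$ in this interval, the Poincar\'e inequality yields $\overline w_k\ge-C-C\|\nabla w_k\|$. Integrating \eqref{weq} yields $\int e^{w_k}\rho\le C+\|\partial_sw_k\|$. Hence $E[w_k]\ge-C-\|\partial_sw_k\|$. By \eqref{mono}, the function $D_k(s):=\int_{s_{b_k}}^s\|\partial_sw_k\|^2$ satisfies
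$$D_k\le C+2\sqrt{D_k'}\quad\text{on }[s_k-1,s_k].$$
Since $D_k$ does not blow up in this interval, $D_k(s_k-1)\le C+4$. Now $s_k\to\infty$, and the lemma follows by weak lower semicontinuity. \qed

\medskip
The next lemma shows that the mass of $e^w\rho$ cannot escape to infinity, even if $\overline w$ is very negative.

\begin{Lemma}\label{L42}
There are $C,R\ge1$ with the following property. Let $X\in\cS$. For a.e.\ large $s$ with $\|\zeta(s)\|\le1/2$, we have $L:=2-\overline w\ge1$ and
$$\int(1+|y|^2)\bigl(|\nabla w|^2+(w-\overline w)_+e^w\bigr)\rho\le CL,\qquad\int(1+|y|^2)e^w\rho\le C,\qquad\int_{B_R}e^w\rho\ge\frac14 .$$
\end{Lemma}

\noindent{\bf Proof.}
We have $L\ge1$ by \eqref{Jensen}, and $\int e^w\rho=1+\int\zeta\rho\in[1/2,3/2]$. So $E[w]\le C$ gives $\|\nabla w\|^2\le CL$, and then \eqref{Poh} gives $\||y|\nabla w\|^2\le CL$.

Put $v:=(w-\overline w)_+$. The Gaussian inequalities show that $\|(1+|y|^2)v\|^2\le CL$. The function $\varphi:=(1+|y|^2)v$ is an admissible test function in \eqref{weq}, by truncation, and
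$$\int\varphi e^w\rho=\int\nabla w\cdot\nabla\varphi\,\rho+\int(1+\zeta)\varphi\rho\le CL .$$
This proves the first estimate. The second follows because $v\ge L$ on $\{w\ge2\}$. The third follows from the second and $\int e^w\rho\ge1/2$. \qed

\medskip
For $X=(a,b)$ and $X'=(a',b')$ in $\cS$ define
$$d(X,X'):=\max\{|a-a'|,|b-b'|^{1/2}\},\qquad D(X,r):=\int_{-2\log r}^\infty\|\partial_sw\|^2\,ds,$$
where $w$ is centered at $X$. By Lemma~\ref{L41}, $D(X,r)\to0$ as $r\to0$. By \eqref{weq} and Fatou's lemma, $D(\cdot,r)$ is lower semicontinuous.

\begin{Lemma}\label{L43}
For every $\Lambda>0$ there are $\epsilon,r_*>0$ and $H\ge1$ with the following property. If $X,X'\in\cS$, $r\le r_*$, $r/2\le d(X,X')\le r$ and $D(X,3r)+D(X',3r)\le\epsilon$, then
\begin{equation}\label{big}
\int_{b-4r^2}^{b-2r^2}\int_{B_{2Rr}(a)}e^U\min\{H,(r^2e^U)^{1/2}\}\,dxdt\ge\Lambda r^3 .
\end{equation}
\end{Lemma}

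\noindent{\bf Proof.}
Suppose not. Then there are $X_n,X_n'\in\cS$ and $r_n\to0$ such that $r_n/2\le d(X_n,X_n')\le r_n$, $D(X_n,3r_n)+D(X_n',3r_n)\to0$, and \eqref{big} fails with $H=n$. For $-4\le t\le-2$ write
$$V_n(x,t):=U(a_n+r_nx,\,b_n+r_n^2t)+2\log r_n=w_n\Bigl(\frac x{\sqrt{-t}},-\log(-t)\Bigr)-\log(-t).$$
Here $w_n$ is a translate in $s$ of the function $w$ centered at $X_n$. On $I:=[-\log4,-\log2]$ we have $\int_I\|\partial_sw_n\|^2\to0$. So we can choose $s_n\in I$ such that $W_n:=w_n(\cdot,s_n)$ satisfies the conclusions of Lemma~\ref{L42} and
\begin{equation}\label{Wn}
\|\cL W_n+e^{W_n}-1\|\to0,\qquad\int_{B_R}e^{W_n}\min\{n,e^{W_n/2}\}\,dy\le C\Lambda .
\end{equation}

\underline{Compactness.}
By \eqref{Wn} there is $A>0$ such that, for large $n$, the set $B_R\cap\{W_n>A\}$ contributes at most $1/16$ to $\int e^{W_n}\rho$. The same is true of $\{W_n<-\log16\}$. By Lemma~\ref{L42}, the set $\{W_n\ge-\log16\}$ therefore has $\rho$-measure at least $e^{-A}/8$. Put $L_n:=2-\overline W_n$. On this set $W_n-\overline W_n\ge L_n-5$, whereas $\|W_n-\overline W_n\|^2\le CL_n$. Hence $L_n$ is bounded.

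Along a subsequence, $W_n$ now converges to some $W$ weakly in $H^1_\rho$, strongly in $L^2_\rho$ and almost everywhere. By Lemma~\ref{L42}, $e^{W_n}$ is locally equi-integrable. Using also Fatou's lemma, we obtain
\begin{equation}\label{W}
\cL W+e^W=1,\qquad(1+|y|)\nabla W\in L^2_\rho,\qquad(1+|y|^2)e^W\rho\in L^1,\qquad e^{3W/2}\in L^1(B_R).
\end{equation}
Moreover $w_n(\cdot,s)\to W$ in $L^2_\rho$ uniformly on $I$. Thus $V_n\to V:=W(x/\sqrt{-t})-\log(-t)$ in $L^2_{loc}$.

\underline{The second point.}
We may assume that $\bigl((a_n'-a_n)/r_n,\,(b_n'-b_n)/r_n^2\bigr)\to(\xi,\tau)\ne(0,0)$. The expression for $\partial_sw$ in \eqref{weq} tends to zero locally in $L^2$ for both centers. Subtracting the two expressions, we get $\tau\,\partial_tV+\frac12\xi\cdot\nabla V=0$, that is,
$$\tau\,(2+y\cdot\nabla W)+\sqrt{-t}\;\xi\cdot\nabla W=0\qquad\text{for }-4<t<-2 .$$
Since $t$ varies, both terms vanish.

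If $\tau\ne0$, then $W(y)=W(y/|y|)-2\log|y|$. Hence $e^{3W/2}\notin L^1(B_R)$, contrary to \eqref{W}.

If $\tau=0$, then $\xi\ne0$, and $W$ is a function of two variables. It belongs to $H^1_{loc}(\R^2)$, so it is smooth by Trudinger's inequality and elliptic regularity. By \eqref{Poh} with $n=2$ and $\zeta=0$, it is constant, and hence $W=0$. Since $G_{3/2}/\rho\in L^2_\rho$, it follows that $\int W_nG_{3/2}\to0$. This contradicts \eqref{Jensen} with $\tau=3/2$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{T2}.}
Fix $\nu\in(0,1)$. We show that the projection of $\cS$ on the time axis is $\mathcal H^\nu$-null.

\underline{Step 1: choice of constants.}
Let $C_0$ be such that every set in $(\R^4,d)$ of diameter at most $r$ is a union of $C_0$ sets of diameter at most $r/2$. Choose $\delta\in(0,1)$ so small that
\begin{equation}\label{count}
\sum_{i\le\delta l}\binom liC_0^{\,i}\le C2^{\nu l}\qquad\text{for all }l\ge1 .
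\end{equation}
Fix an integer $N_0$ with $2^{N_0}\ge2R+1$.

Suppose that \eqref{big} holds for some $X\in\cS$, that $2^{N_0}r\le\min\{r_K,\sqrt{t_1}\}$, and that $z_k\ge m$ in $Q_{2^{N_0}r}(X)$. Lemma~\ref{L23} with $\kappa=1$ and $\gamma=1/2$ applies at each point of the domain of integration in \eqref{big}. It gives there
$$h_k\ge ce^U\min\{1,m(r^2e^U)^{1/2}\}\ge c\min\{m,H^{-1}\}\,e^U\min\{H,(r^2e^U)^{1/2}\}.$$
The heat kernel from this domain to $Q_r(X)$ is at least $cr^{-3}$. So \eqref{big} and \eqref{Duh} yield
\begin{equation}\label{gain}
\iint_{Q_{2^{N_0}r}(X)}h_k\ge c\Lambda r^3\min\{m,H^{-1}\},\qquad z_k\ge c_3\Lambda\min\{m,H^{-1}\}\ \text{ in }Q_r(X),
\end{equation}
where $c_3$ does not depend on $\Lambda$. Put $A:=6N_0/\delta$ and $\Lambda:=2^A/c_3$, and take $\epsilon$, $r_*$, $H$ from Lemma~\ref{L43}.

The set $\cS$ is the union, over large $n$, of the compact sets $\cS_n:=\{X\in\cS:D(X,1/n)\le\epsilon/2\}$. Fix $n$. Call an integer $j\ge1$ \emph{occupied} for $X\in\cS_n$ if some $X'\in\cS_n$ satisfies $2^{-j-1}\le d(X,X')\le2^{-j}$. Let $Z_l$ be the set of $X\in\cS_n$ for which fewer than $\delta l$ of the integers $1,\dots,l$ are occupied.

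\underline{Step 2: points lying in infinitely many $Z_l$.}
We use the covering argument of \cite{CN}. Consider the points of $Z_l$ with a given set of occupied integers in $\{1,\dots,l\}$, and cover them by $C$ subsets of diameter at most $1/2$. We refine this cover for $j=1,\dots,l$. If $j$ is not occupied, a subset of diameter at most $2^{-j}$ already has diameter at most $2^{-j-1}$. If $j$ is occupied, we split each subset into $C_0$ parts.

By \eqref{count}, $Z_l$ is thus covered by $C2^{\nu l}$ sets of diameter at most $2^{-l}$. Their projections have diameter at most $4^{-l}$, and $\sum_l2^{\nu l}4^{-\nu l}<\infty$. Hence the projection of $\limsup_lZ_l$ is $\mathcal H^\nu$-null.

\underline{Step 3: the remaining points.}
It remains to treat the sets $\cS':=\cS_n\setminus\bigcup_{l\ge l_0}Z_l$ for $l_0\ge1$. They are compact. Suppose that the projection of $\cS'$ has positive $\mathcal H^\nu$ measure. By Frostman's lemma it supports a measure $\sigma\ne0$ with $\sigma(J)\le|J|^\nu$. We verify \eqref{amp}.

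Let $\sigma(J)>0$ and $z_k\ge m$ in $K'\times J$. There is $X=(a,b)\in\cS'$ with $b\in J$ and $b-\min J\ge(\sigma(J)/2)^{1/\nu}$. Let $j_0$ be the least integer with
$$j_0\ge l_0,\qquad2^{-j_0}\le\min\Bigl\{r_*,\ r_K,\ \sqrt{t_1},\ \frac1{3n},\ \Bigl(\frac{\sigma(J)}2\Bigr)^{1/(2\nu)}\Bigr\}.$$
Then $Q_{2^{-j_0}}(X)\subset K'\times J$ and $2^{-j_0}\ge c\,\sigma(J)^{1/(2\nu)}$. Let $l$ be the least integer with
$$\delta l\ge j_0+2N_0+\frac{N_0}A\log_2\frac1m .$$
Since $X\notin Z_l$, there are occupied integers $j_1<\dots<j_I\le l$ such that
$$j_i\ge j_{i-1}+N_0\quad(1\le i\le I),\qquad I\ge1+A^{-1}\log_2(1/m).$$
By Lemma~\ref{L43}, \eqref{big} holds with each $r=2^{-j_i}$. By \eqref{gain} and induction,
$$z_k\ge\min\{2^{Ai}m,H^{-1}\}\quad\text{in }Q_{2^{-j_i}}(X),\qquad0\le i\le I .$$
For $i=I-1$ the right-hand side equals $H^{-1}$. The first inequality of \eqref{gain} with $r=2^{-j_I}$ now gives
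$$\int_J\int_{K'}h_k\ge c\,2^{-3l}\ge c\,2^{-3j_0/\delta}m^{3N_0/(A\delta)}\ge c\,\sigma(J)^{3/(2\nu\delta)}m^{1/2}.$$
This is \eqref{amp}, so $\sigma=0$ by Proposition~\ref{P21}, a contradiction. Since $n$, $l_0$, $\nu$ and $t_2$ are arbitrary, the theorem follows. \qed

\section{Applications}\label{S5}
\subsection{Nonlinearities without scale invariance}
The first condition in \eqref{f2} holds for some $p>5$ if and only if $\liminf_{s\to\infty}ff''/(f')^2>4/5$. Hence Theorem~\ref{T1} applies to
$$(1+u)^p+(1+u)^q\quad(p>5,\ p>q\ge1),\qquad(e+u)^p[\log(e+u)]^q\quad(p>5,\ q\ge0),$$
and to $\exp((a+u)^\beta)$ with $0<\beta<1$ and $a$ large.

More generally, let $b\in C^1([0,\infty))$ satisfy $b\ge1$ and $b'\le1/6$. Then $f(s):=\exp\int_0^sd\tau/b(\tau)$ has $ff''/(f')^2=1-b'$, so it satisfies \eqref{f1} and \eqref{f2}. Such an $f$ can switch infinitely often between power-like and exponential behavior.

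\subsection{Threshold solutions}
The threshold solutions of Ni, Sacks and Tavantzis \cite{NST} are increasing limits of global classical solutions.

\begin{Theorem}
Assume \eqref{f1} and \eqref{f2}. Let $u_0\in L^\infty(\Omega)$ be the increasing limit of nonnegative data whose classical solutions are global. Then $T_c=\infty$, and the minimal solution is classical outside a closed set of times of measure zero. If $f(u)=\lambda e^u$, this set has Hausdorff dimension zero.
\end{Theorem}

\noindent{\bf Proof.}
Let $(\lambda_1,\varphi_1)$ be the first Dirichlet eigenpair, with $\int\varphi_1=1$. For a global solution $v$, the function $y:=\int v\varphi_1$ satisfies $y'\ge f(y)-\lambda_1y$. It is therefore bounded by a constant independent of $v$. So the increasing limit of the given solutions is an a.e.\ finite solution of \eqref{IE}, and $T_c=\infty$. Now apply Theorems~\ref{T1} and \ref{T2}. \qed

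\appendix
\section{An elliptic estimate in three dimensions}\label{SA}
We prove Proposition~\ref{P31}. Small energy regularity for $-\Delta v=e^v$ was proved in \cite{D} in three dimensions and in \cite{FWWW} in all dimensions. Here $f$ is general and only the mass is small. We apply the Pohozaev identity on a well chosen sphere. The estimate on that sphere is an elementary version of the $L^{2,\infty}$--$L^{2,1}$ argument of \cite{LR}.

\medskip
\noindent{\bf Proof of Proposition~\ref{P31}.}
Constants may depend on $M$. Let $B$ be large, let $f(\ell)=B$, and put $\mu:=\alpha f(v)\mathbf 1_{\{v>\ell\}}$. We identify $\mu$ with the measure $\mu\,dx$, which is supported in $K$. We assume that $\mu(\Omega)\le B^{-7/10}$ and prove that $f(v)\le CB$.

\underline{Step 1: decomposition.}
Write $v=z+y+e$, where $z$, $y$ and $e$ are the Green potentials of $\mu$, $\alpha f(v)\mathbf 1_{\{v\le\ell\}}$ and $-g$. The Green function and its gradient are bounded by $C|x-x'|^{-1}$ and $C|x-x'|^{-2}$. The source of $y$ is at most $B$ and has integral at most $M$. Therefore
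$$z,y\ge0,\qquad|\nabla y|\le CB^{2/3},\qquad\|e\|_\infty+\|e\|_{H^2}\le C .$$
The function $y$ is harmonic in $\{v>\ell\}$ and is at most $\ell+C$ elsewhere. So $y\le\ell+C$ in $\Omega$. By \eqref{f3},
\begin{equation}\label{A1}
z-C\le v\le\ell+z+C,\qquad f(v)\le CBe^{C_1z}.
\end{equation}
It suffices to bound $z$ at an arbitrary point of $K$, which we take as the origin. Put $\eta:=B^{-1/60}$, $r_j:=4^{-j}B^{-2/3}$ and
$$M_j:=\frac{\mu(B_{r_j})}{r_j},\qquad Y_j:=\frac1{r_j}\int_{B_{r_j}}(1+z)\,d\mu .$$
Then $\mu(\Omega)\le\eta^2r_0$ and $Y_0\le C\eta^{-40}$. We claim that
\begin{equation}\label{A2}
M_i\le2^{-i}\eta\ \text{ for }0\le i\le j\quad\Longrightarrow\quad Y_{j+1}\le C_2\eta\,(Y_j+2^{-j}).
\end{equation}

Assume \eqref{A2} for the moment. We show by induction that $M_j\le2^{-j}\eta$ for all $j$, if $B$ is large. For $j\le41$ this follows from $M_j\le4^j\eta^2$. If it holds up to some $j\ge41$, then iteration of \eqref{A2} gives
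$$Y_{j+1}\le(C_2\eta)^{j+1}Y_0+C2^{-j}\eta\le C_32^{-j}\eta .$$
We split $B_{r_{j+1}}$ according to whether $z>4C_3$ or not. By \eqref{A1},
$$M_{j+1}\le\frac{Y_{j+1}}{4C_3}+CBr_{j+1}^2\le2^{-j-2}\eta+C16^{-j}B^{-1/3}\le2^{-j-1}\eta .$$
This completes the induction. Hence $z(0)\le C(\eta^2+\sum_jM_j)\le C$, and $f(v(0))\le CB$ by \eqref{A1}.

\underline{Step 2: a good sphere.}
To prove \eqref{A2}, rescale $B_{r_j}$ to $B_1$. We multiply $\mu$ and $g$ by $r_j^2$ and keep the same notation. Put $\delta:=2^{-j}\eta$. Since $r_j^2B\le\delta$ and $r_j^{1/2}\le\delta$, we have
$$\mu(B_1)\le\delta,\qquad\mu\le C\delta e^{C_1z},\qquad|\nabla y|\le C,\qquad\|g\|_{L^2(B_1)}+\|\nabla e\|_{H^1(B_1)}\le C\delta,$$
and $Y_j=\int_{B_1}(1+z)\,d\mu$. In $B_{1/2}$, the mass outside $B_1$ contributes at most $C(\eta^2+\sum_{i<j}M_i)\le C$ to $z$. It contributes at most $C(4^{-j}\eta^2+\sum_{i<j}4^{i-j}M_i)\le C\delta$ to $|\nabla z|$. In particular $\int_{B_{1/2}}z\,dx\le C$.

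For $x'\in B_1$ and $t\in(1/4,1/2)$ put
$$\varepsilon(x'):=e^{-2C_1z(x')},\qquad d_t(x'):=\bigl||x'|-t\bigr|+\varepsilon(x').$$
Then $\int_{1/4}^{1/2}dt/d_t(x')\le C(1+z(x'))$. By Fubini's theorem and the weak type estimate for the one-dimensional maximal function, we can fix $t\in(1/4,1/2)$ such that
$$\int_{B_1}\frac{d\mu}{d_t}\le CY_j,\qquad\mu\bigl(\{x'\in B_1:\ ||x'|-t|\le l\}\bigr)\le C\delta l\quad\text{for all }l>0 .$$
For $n\ge0$ let $A_n:=\{x'\in B_1:2^{-n}<d_t(x')\le2^{1-n}\}$ and $a_n:=2^n\mu(A_n)$. Then
\begin{equation}\label{A3}
\sup_na_n\le C\delta,\qquad\sum_na_n\le CY_j .
\end{equation}

Let $|x|=t$. If $|x-x'|<\varepsilon(x')$, then $\mu(x')\le C\delta|x-x'|^{-1/2}$. Such points $x'$ contribute at most $C\delta$ to $z(x)$ and to $|\nabla z(x)|$. The other points $x'\in B_1$ satisfy $d_t(x')\le2|x-x'|$. Consequently, on $\partial B_t$,
$$z\le C(1+Y_j),\qquad|\nabla z|\le C\delta+C\sum_nP_n,\qquad P_n(x):=\int_{A_n}\frac{d\mu(x')}{(|x-x'|+2^{-n})^2}.$$
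For $n\le n'$ and any $x',x''$,
$$\int_{\partial B_t}\frac{dS_x}{(|x-x'|+2^{-n})^2(|x-x''|+2^{-n'})^2}\le C4^n(1+n'-n).$$
To see this, bound the first factor by $4^n$ where $|x-x''|\le2^{-n}$, and use the Cauchy--Schwarz inequality elsewhere. It follows that $\int_{\partial B_t}P_nP_{n'}\le C2^{n-n'}(1+n'-n)a_na_{n'}$, and hence $\int_{\partial B_t}(\sum P_n)^2\le C\sum a_n^2$. By \eqref{A3} we conclude that
\begin{equation}\label{A4}
\max_{\partial B_t}z\le C(1+Y_j),\qquad\int_{\partial B_t}|\nabla z|^2\le C\delta(1+Y_j).
\end{equation}

\underline{Step 3: the Pohozaev identity.}
Put $Z:=z+e$ and $P:=\alpha r_j^2(\cF(v)-\cF(\ell))_+$. Then $-\Delta Z=\mu-g$ and $\mu\nabla Z=\nabla P-\mu\nabla y$. Multiplying the equation by $x\cdot\nabla Z$ and integrating over $B_t$, we get
$$\frac12\int_{B_t}|\nabla Z|^2=3\int_{B_t}P+t\int_{\partial B_t}\Bigl(\frac12|\nabla Z|^2-(\partial_rZ)^2-P\Bigr)+\int_{B_t}\bigl(\mu\,x\cdot\nabla y+g\,x\cdot\nabla Z\bigr).$$
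We use $P\ge0$, \eqref{A4}, and the trace inequality for $\nabla e$. For every $\epsilon>0$ this gives
\begin{equation}\label{A5}
(1-\epsilon)\int_{B_t}|\nabla z|^2\le6\int_{B_t}P+C_\epsilon\delta(1+Y_j).
\end{equation}

Fix $p_1\in(5,p)$. By \eqref{f4} there is $C_4$ such that $P\le(v-\ell)\mu/(p_1+1)$ where $f(v)\ge C_4B$. Elsewhere $P\le(v-\ell)_+\mu\le C\delta(1+z)$. Together with \eqref{A1}, this gives
$$6\int_{B_t}P\le\frac6{p_1+1}\int_{B_t}z\,d\mu+C\delta .$$
Testing $-\Delta z=\mu$ in $B_t$ with $(z-\max_{\partial B_t}z)_+$ and using \eqref{A4}, we also have
$$\int_{B_t}z\,d\mu\le\int_{B_t}|\nabla z|^2+C\delta(1+Y_j).$$
Since $6/(p_1+1)<1$, we can choose $\epsilon$ in \eqref{A5} so that these three inequalities yield
$$Y_{j+1}\le4\int_{B_t}(1+z)\,d\mu\le C\delta(1+Y_j).$$
This proves \eqref{A2}, and hence the proposition. \qed

\end{document}
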